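\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\U}{\mathbb{U}}
\newcommand{\M}{\mathbb{M}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\eps}{\varepsilon}
\newcommand{\mcl}{m_{\mathrm{cl}}}

\begin{document}
\title[Programmable Processors]{Vicious Walkers and Programmable Quantum Processors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A universal quantum processor is a fixed device which applies, up to error $\eps$ in diamond distance, any $d$-dimensional unitary described to it by a program state. We determine the smallest possible size of the program to within $O(\log d)$ qubits for every $d$ and every $\eps\leq 3/4$, and to within $O(d)$ qubits for larger $\eps$. For fixed $\eps$ the answer is asymptotic to an explicit multiple of $d^2$, and it is attained by randomized classical programs. The proof bounds the moments of an arbitrary processor by the partition function of Fisher's random-turns vicious walker model.
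\end{abstract}

\maketitle

\section{Introduction}

\subsection{Programmable quantum processors}
Let $d\geq2$, let $\M_d$ be the algebra of complex $d\times d$ matrices, and let $\U_d$ be the unitary group, with Haar probability measure $dU$. A \emph{channel} is a completely positive trace-preserving map. Each $U\in\U_d$ defines the channel $\Ad U:X\mapsto UXU^*$, and channels are compared by
\begin{equation}
\dist(\mathcal A,\mathcal B)=\tfrac12\|\mathcal A-\mathcal B\|_\diamond ,
\end{equation}
where $\|\cdot\|_\diamond$ is the completely bounded trace norm (see \cite{watrous}).

A \emph{processor} with an $m$-dimensional program register is a channel $\mathcal P:\M_d\otimes\M_m\to\M_d$. It is \emph{$\eps$-universal} if for each $U\in\U_d$ there is a density matrix $\sigma_U\in\M_m$, the \emph{program} for $U$, such that
\begin{equation}
\dist\big(\mathcal P(\,\cdot\otimes\sigma_U),\Ad U\big)\leq\eps .
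\end{equation}
Nielsen and Chuang \cite{nc} proved that this is impossible for $\eps=0$. For $0<\eps<1$, let $m(d,\eps)$ be the least $m$ for which it is possible. The quantitative no-programming problem asks for $\log_2 m(d,\eps)$, the number of qubits needed to store a gate.

The simplest processors measure the program register and apply the $j$th gate from a list $U_1,\dots,U_m$ when the outcome is $j$. A program is then just a random index, and the available channels are the convex combinations of $\Ad U_1,\dots,\Ad U_m$. We call these processors \emph{classical}, and write $\mcl(d,\eps)$ for the least length of an $\eps$-universal list. Clearly $m(d,\eps)\leq\mcl(d,\eps)$.

\subsection{Random-turns walkers}
In Fisher's random-turns model \cite{fisher}, $d$ particles occupy distinct sites of $\Z$, and one of them moves to a vacant neighbouring site at each instant. The configurations form the Weyl lattice
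\begin{equation}
\W_d=\{\lambda\in\Z^d:\lambda_1>\dots>\lambda_d\}.
\end{equation}
Write $\mu\nearrow\lambda$, or $\lambda\searrow\mu$, if $\lambda$ arises from $\mu$ by one step to the right. The raising operator $R$ sends $\mu$ to the formal sum of all such $\lambda$, and the lowering operator $L$ is its transpose. For a word $W$ in $L$ and $R$, let $Z_d(W)$ count the closed walks from $\rho=(d,\dots,2,1)$ whose left and right steps follow the pattern $W$.

Novak \cite[Theorem 2.1]{novak} showed that $LR=RL$. Together with the RSK correspondence, this gives
\begin{equation}\label{commute}
Z_d\big((LR)^n\big)=Z_d(L^nR^n)=u_d(n),
\end{equation}
where $u_d(n)$ counts the permutations of $n$ letters whose increasing subsequences all have length at most $d$. The generating series of these numbers is a matrix integral \cite{rains,novak}:
\begin{equation}\label{G}
G_d(x):=\sum_{n\geq0}u_d(n)\frac{x^{2n}}{n!\,n!}=\int_{\U_d}e^{x\Tr(U+U^*)}\,dU .
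\end{equation}

\subsection{Main result}
Logarithms are natural, and $c,C$ denote positive absolute constants which may change from line to line. Define
\begin{equation}
\Lambda(\eps)=
\begin{cases}
\frac14-\frac12\log\big(2-2\sqrt{1-\eps}\big),&0<\eps\leq 3/4,\\[2pt]
1-\eps,&3/4\leq\eps<1.
\end{cases}
\end{equation}

\begin{theorem}\label{main}
For all $d\geq2$ and $0<\eps\leq3/4$,
\begin{equation}
\frac1{9d}\,e^{(d^2-1)\Lambda(\eps)}\leq m(d,\eps)\leq\mcl(d,\eps)\leq d^{C}e^{(d^2-1)\Lambda(\eps)}.
\end{equation}
For $3/4<\eps<1$ the same holds with $e^{Cd}$ in place of $d^C$.
\end{theorem}

In particular, when $\eps\leq3/4$ a quantum program saves at most $O(\log d)$ qubits over a classical one. The lower bound comes from the following inequality, in which the scalar random variable $\Tr U$ is replaced by an operator-valued one.

\begin{theorem}\label{secondary}
Let $\mathcal X,\mathcal Y$ be finite-dimensional Hilbert spaces, and let $V=(V_{ij})_{1\leq i,j\leq d}$ be a contraction from $\mathcal X^d$ to $\mathcal Y^d$. Put $A(U)=\sum_{i,j}U_{ij}V_{ij}$. Then, as operators on $\mathcal X$,
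\begin{equation}
\int_{\U_d}\big(A(U)^*A(U)\big)^n\,dU\leq u_d(n)\,I\qquad(n\geq0).
\end{equation}
\end{theorem}

Equality holds when $V$ is the identity, since then $A(U)=(\Tr U)I$.

{\it Remark:} Shared entanglement does not help a classical message. Suppose that a programmer who knows $U$ shares an arbitrary fixed finite-dimensional state with the processor, and sends it one of $m$ classical messages. We shall see that $m$ obeys the lower bound of Theorem \ref{main}.

\subsection{Connection with earlier bounds}
Early estimates for $m(d,\eps)$ came from programmable measurements \cite{pg} and from port-based teleportation \cite{ih}. Kubicki, Palazuelos and P\'erez-Garc\'ia \cite{kpp} used type constants of Banach spaces for the lower bound in
\begin{equation}\label{KPP}
c(1-\eps)d-C\log d\leq\log m(d,\eps)\leq d^2\log(C/\eps).
\end{equation}
Yang, Renner and Chiribella \cite{yrc} proved that $\log m(d,\eps)\sim\frac{d^2-1}2\log\frac1\eps$ when $d$ is fixed and $\eps\to0$. Their lower bound is nontrivial only for $\eps=O(d^{-4})$, so it leaves the gap between $d$ and $d^2$ in \eqref{KPP} open. These are the best lower bounds known to us. For classical processors, the quadratic gain from mixing unitaries \cite{campbell,hastings,akt} gives $\mcl(d,\eps)\leq(C/\eps)^{(d^2-1)/2}$, which is imprecise by a factor $e^{O(d^2)}$. The results of \cite{clmssw,yksqm} on port-based teleportation and unitary estimation concern a different resource, the number of ports or of uses of $U$.

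Our starting point is the observation in \cite{novak} that unitary integrals count walks on $\W_d$, and that the count does not depend on the order of the steps. We attach an operator to each edge of $\W_d$ and show that all these operators are contractions. Estimating an operator block by block in this way goes back to Haagerup \cite{haagerup}; see also \cite{vergnioux}. Theorem \ref{secondary} may be viewed as a sharp Haar-unitary form of the noncommutative Khintchine inequality \cite{lp,buchholz}. The Gaussian inequality would give it with $C^nn!$ in place of $u_d(n)$. That is enough for the order $d^2$ at fixed $\eps$, but not for the function $\Lambda$.

The function $\Lambda$ is the Legendre transform of the free energy of the Gross--Witten--Wadia model \cite{gw,wadia}, whose large $d$ limit was established rigorously by Johansson \cite{johansson}. We need estimates at finite $d$ which are uniform in the coupling, and we prove them below.

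\section{Configuration Space with Operator Weights}

\subsection{Contractions on the edges}
For $\lambda\in\W_d$, let $\pi_\lambda$ be the irreducible representation of $\U_d$ with highest weight $\lambda-\rho$. It acts on a space $E_\lambda=\C^{N_\lambda}$. By the Peter--Weyl theorem,
\begin{equation}
L^2(\U_d)=\bigoplus_{\lambda\in\W_d}\mathcal H_\lambda ,
\end{equation}
where $\mathcal H_\lambda$ has the orthonormal basis $\sqrt{N_\lambda}\,\pi_\lambda(U)_{ab}$. We use this basis to identify $\mathcal H_\lambda$ with $E_\lambda\otimes E_\lambda$. The summand $\mathcal H_\rho$ consists of the constants. The graph structure of $\W_d$ enters through Pieri's rule,
\begin{equation}\label{pieri}
\C^d\otimes E_\mu\cong\bigoplus_{\mu\nearrow\lambda}E_\lambda .
\end{equation}

Let $V$ and $A$ be as in Theorem \ref{secondary}. Multiplication by $A(U)$ is an operator
$\mathbf A:L^2(\U_d)\otimes\mathcal X\to L^2(\U_d)\otimes\mathcal Y$. Denote by $\mathbf A_{\lambda\mu}$ its block from $\mathcal H_\mu\otimes\mathcal X$ to $\mathcal H_\lambda\otimes\mathcal Y$.

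\begin{proposition}\label{edge}
The block $\mathbf A_{\lambda\mu}$ vanishes unless $\mu\nearrow\lambda$, and $\|\mathbf A_{\lambda\mu}\|\leq1$.
\end{proposition}

\begin{proof}
For $\mu\nearrow\lambda$, let $S^\lambda:E_\lambda\to\C^d\otimes E_\mu$ be an isometric intertwiner, with components $S^\lambda_i:E_\lambda\to E_\mu$. By \eqref{pieri},
\begin{equation}\label{CG}
U_{ij}\,\pi_\mu(U)=\sum_{\mu\nearrow\lambda}S^\lambda_i\,\pi_\lambda(U)\,(S^\lambda_j)^* .
\end{equation}
This proves the first assertion. Now fix the edge $\mu\nearrow\lambda$ and drop the superscript. We have
\begin{equation}\label{rowcol}
\sum_iS_i^*S_i=I,\qquad\sum_jS_jS_j^*=\frac{N_\lambda}{N_\mu}I .
\end{equation}
The first identity says that $S$ is an isometry. The second sum is the partial trace of $SS^*$ over $\C^d$, so it commutes with $\pi_\mu$. It is therefore scalar, and its trace is $N_\lambda$.

Taking matrix entries in \eqref{CG} gives
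\begin{equation}
\mathbf A_{\lambda\mu}=\sqrt{\frac{N_\mu}{N_\lambda}}\sum_{i,j}S_i^{T}\otimes S_j^*\otimes V_{ij}.
\end{equation}
The sum is the product of three block matrices: the row $(S_i^T\otimes I\otimes I)_i$, the square matrix $(I\otimes I\otimes V_{ij})_{i,j}$, and the column $(I\otimes S_j^*\otimes I)_j$. By \eqref{rowcol}, the row has norm $1$ and the column has norm $\sqrt{N_\lambda/N_\mu}$. The middle factor has norm $\|V\|\leq1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{secondary}]
The integral is the compression of $(\mathbf A^*\mathbf A)^n$ to $\mathcal H_\rho\otimes\mathcal X$. Multiplying out the blocks, we obtain
\begin{equation}
\sum\mathbf A^*_{\lambda^n\rho}\mathbf A_{\lambda^n\mu^{n-1}}\cdots\mathbf A^*_{\lambda^1\mu^1}\mathbf A_{\lambda^1\rho},
\end{equation}
summed over the walks $\rho\nearrow\lambda^1\searrow\mu^1\nearrow\cdots\nearrow\lambda^n\searrow\rho$ on $\W_d$. Each term is a contraction by Proposition \ref{edge}, and there are $u_d(n)$ terms by \eqref{commute}.
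\end{proof}

\subsection{An upper bound for the generating series}
From now on we use the notation
\begin{equation}
y=\sqrt{1-\eps},\qquad v=2-2y,\qquad\Lambda=\Lambda(\eps).
\end{equation}
The range $\eps\leq3/4$ corresponds to $y\geq1/2$ and $v\leq1$, and there $\sqrt v=e^{1/4-\Lambda}$.

We need the classical inequality
\begin{equation}\label{szego}
\int_{\U_d}\exp\Big(\sum_{k\geq1}\frac{b_k}k\Tr(U^k+U^{-k})\Big)dU\leq\exp\sum_{k\geq1}\frac{b_k^2}k ,
\end{equation}
valid for real $b_k$ with $\sum|b_k|/k<\infty$. To recall the argument of \cite{gessel}, suppose first that only finitely many $b_k$ are nonzero. Let $s_\alpha(b)$ be the Schur function specialized at $p_k=b_k$. By the Cauchy identity and Schur orthogonality, the left side is the sum of $s_\alpha(b)^2$ over partitions $\alpha$ with at most $d$ rows. The right side is the same sum over all partitions. The general case follows by uniform convergence. In particular,
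\begin{equation}\label{gauss}
G_d(x)\leq e^{x^2}\qquad(x\in\R).
\end{equation}

\begin{proposition}\label{upperG}
Let $x=dy$ if $y\leq1/2$, and $x=d/(2v)$ if $y\geq1/2$. Then
\begin{equation}
G_d(x)\leq\exp(2xdy-d^2\Lambda).
\end{equation}
\end{proposition}

\begin{proof}
For $y\leq1/2$ this is \eqref{gauss}. Let $y\geq1/2$, and use the coordinate $t=2\sin(\theta/2)$ on $[-\pi,\pi]$. Following \cite{gw}, let $\nu$ be the probability measure under which $t$ has the centred semicircle law of variance $v$. This law is supported in $[-2,2]$ because $v\leq1$, and $\nu$ has a bounded density in $\theta$. Put $\nu_k=\int\cos k\theta\,d\nu$ and
\begin{equation}
\Phi(\theta)=\int\log|e^{i\theta}-e^{i\theta'}|\,d\nu(\theta')=-\sum_{k\geq1}\frac{\nu_k}k\cos k\theta .
\end{equation}
The series converges absolutely, since $\sum\nu_k^2<\infty$.

The measure $\nu$ is even, and $|e^{i\theta}-e^{i\theta'}|\,|e^{i\theta}-e^{-i\theta'}|=|t^2-t'^2|$. Hence $\Phi=\int\log|t-t'|\,d\nu$ is the logarithmic potential of the semicircle law. This potential satisfies
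\begin{equation}\label{potential}
\Phi(\theta)\leq\frac{t^2}{4v}-\frac12+\frac12\log v,
\end{equation}
with equality on the support of $\nu$ (see \cite[Section 2.6]{agz}). Integrating against $\nu$, we find
\begin{equation}
\sum_{k\geq1}\frac{\nu_k^2}k=\frac14-\frac12\log v=\Lambda .
\end{equation}
Also by \eqref{potential},
\begin{equation}
2x\cos\theta=2x-xt^2\leq2x-d+d\log v-2d\,\Phi(\theta).
\end{equation}
Sum this over the eigenvalues of $U$, and apply \eqref{szego} with $b_k=d\nu_k$. The result is
\begin{equation}
\log G_d(x)\leq2xd+d^2(-1+\log v+\Lambda)=2xd-\frac{d^2}2-d^2\Lambda .
\end{equation}
Since $2xd(1-y)=d^2/2$, the proposition follows.
\end{proof}

\subsection{A lower bound for the tail of the trace}
Let
\begin{equation}
B_\eps=\{U\in\U_d:|\Tr U|\geq d\sqrt{1-\eps}\},
\end{equation}
and let $p(\eps)$ be its Haar measure. We use two limit theorems involving the Tracy--Widom distribution function $F$, which is continuous and has $F(0)>0.9$. Write $\Delta(t)=\prod_{i<j}(t_i-t_j)$.

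First, if $t\in\R^d$ has density proportional to $\Delta(t)^2e^{-|t|^2/2}$, then $d^{1/6}(\max_it_i-2\sqrt d)$ converges in law to $F$ \cite{tw}. Second, $e^{-x^2}G_d(x)$ is the probability that a random permutation of Poisson$(x^2)$ size has no increasing subsequence longer than $d$. This probability is nonincreasing in $x\geq0$, and at $x=d/2$ it tends to $F(0)$ as $d\to\infty$ \cite{bdj}.

\begin{proposition}\label{tail}
If $\eps\leq3/4$, then $p(\eps)\geq d^{-C}e^{-(d^2-1)\Lambda}$. If $\eps>3/4$, then $p(\eps)\geq e^{-Cd}e^{-(d^2-1)\Lambda}$.
\end{proposition}

\begin{proof}
We treat the two ranges separately.

\medskip\noindent{\bf Case $\eps\leq3/4$.}
Let $\theta_i\in(-\pi,\pi)$ be the eigenangles of a Haar unitary $U$. Put $t_i=2\sin(\theta_i/2)$ and $\xi_i=\tan(\theta_i/4)\in(-1,1)$. Then
\begin{equation}
\frac{|e^{i\theta_i}-e^{i\theta_j}|}{|t_i-t_j|}=\frac{\cos\frac{\theta_i-\theta_j}4}{\cos\frac{\theta_i+\theta_j}4}=\frac{1+\xi_i\xi_j}{1-\xi_i\xi_j},\qquad
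\frac{d\theta_i}{dt_i}=\frac{1+\xi_i^2}{1-\xi_i^2}.
\end{equation}
By Weyl's integration formula, the density of $t$ on $(-2,2)^d$ is therefore $\Delta(t)^2/((2\pi)^dd!)$ multiplied by
\begin{equation}
\prod_{i,j=1}^d\frac{1+\xi_i\xi_j}{1-\xi_i\xi_j}=\exp\Big(\sum_{k\text{ odd}}\frac2k\Big(\sum_i\xi_i^k\Big)^2\Big)\geq1 .
\end{equation}
Since $\operatorname{Re}\Tr U=d-|t|^2/2$, it follows that
\begin{equation}\label{compare}
\Prob(\operatorname{Re}\Tr U\geq dy)\geq\frac1{(2\pi)^dd!}\int_{|t|^2\leq dv,\ \max|t_i|<2}\Delta(t)^2\,dt .
\end{equation}

We first evaluate the right side without the constraint on $\max|t_i|$. Mehta's integral is $\int_{\R^d}\Delta^2e^{-|t|^2/2}dt=(2\pi)^{d/2}\prod_{j=1}^dj!$. Passing to polar coordinates, we get
\begin{equation}\label{ball}
(2\pi)^{-d/2}\Big(\prod_{j=1}^{d-1}j!\Big)\frac{(dv/2)^{d^2/2}}{\Gamma(d^2/2+1)}\geq c\,d^{-13/12}e^{-d^2\Lambda}.
\end{equation}
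The inequality uses Stirling's formula and Barnes's formula
\begin{equation}
\prod_{j=1}^{d-1}j!\sim e^{\zeta'(-1)}(2\pi)^{d/2}d^{d^2/2-1/12}e^{-3d^2/4}.
\end{equation}

As $v\leq1$, the omitted constraint is implied by $\max|t_i|<2|t|/\sqrt d$. This condition depends only on the direction of $t$. The fraction of the integral \eqref{ball} which satisfies it thus equals its probability under the density proportional to $\Delta^2e^{-|t|^2/2}$. Under that density $|t|^2$ is chi-squared with $d^2$ degrees of freedom, so $2|t|/\sqrt d=2\sqrt d+O(d^{-1/2})$ in probability. By the first limit theorem and the symmetry $t\mapsto-t$, the probability has lower limit at least $2F(0)-1>0$. It is positive for each $d$, and so it is at least $c$ for all $d$.

Finally, the argument of $\Tr U$ is uniform and independent of its modulus. Hence
\begin{equation}
\Prob(\operatorname{Re}\Tr U\geq dy)\leq\frac{\arccos y}\pi\,p(\eps)\leq\frac{\sqrt v}2\,p(\eps).
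\end{equation}
Together with \eqref{compare}, \eqref{ball} and $\sqrt v=e^{1/4-\Lambda}$, this gives the first assertion.

\medskip\noindent{\bf Case $\eps>3/4$.}
By the second limit theorem, $G_d(x)\geq c_0e^{x^2}$ for $0\leq x\leq d/2$, with an absolute constant $c_0>0$. For such $x$, put $Y=\Tr(U+U^*)$ and consider the probability measure $e^{xY}dU/G_d(x)$. By \eqref{gauss}, both $e^{Y-2x}$ and $e^{2x-Y}$ have mean at most $e/c_0$ under this measure. It therefore gives mass at least $1/2$ to the event $|Y-2x|\leq\kappa$, for some absolute constant $\kappa$. Returning to Haar measure, we obtain
\begin{equation}
\Prob(Y\geq2x-\kappa)\geq\tfrac12G_d(x)e^{-x(2x+\kappa)}\geq\tfrac12c_0e^{-x^2-\kappa x}.
\end{equation}
If $dy+\kappa/2\leq d/2$, the choice $x=dy+\kappa/2$ gives $p(\eps)\geq e^{-d^2y^2-Cd}$. Otherwise $d^2/4\leq d^2y^2+Cd$, and the same bound follows from $p(\eps)\geq p(3/4)$ and the first case. Since $\Lambda=y^2$, we are done.
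\end{proof}

\section{Proof of the main theorem}

\subsection{Quantum programs}
Consider an $\eps$-universal processor whose program space is $\mathcal X$. Suppose that there is an operator $\tau$ on $\mathcal X$ with
\begin{equation}\label{dominate}
\sigma_U\leq\tau\ \text{ for all }U,\qquad\Tr\tau=m .
\end{equation}
For an $m$-dimensional register we may take $\tau=I$. In the setting of the remark following Theorem \ref{secondary}, the processor holds a message and its share of the entangled state. Then $\sigma_U=\sum_{j=1}^m|j\rangle\langle j|\otimes\sigma_{U,j}$ with $\sigma_{U,j}\geq0$. The marginal $\omega=\sum_j\sigma_{U,j}$ does not depend on $U$, so we may take $\tau=I\otimes\omega$.

Let $V:\C^d\otimes\mathcal X\to\C^d\otimes\mathcal Y$ be a Stinespring isometry for the processor. Let $V_{ij}:\mathcal X\to\mathcal Y$ be its blocks, and define $A$ as in Theorem \ref{secondary}. Run the processor on half of $\Omega=d^{-1/2}\sum_je_j\otimes e_j$. For a pure program $\psi$, the resulting vector is
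\begin{equation}
d^{-1/2}\sum_{i,j}e_i\otimes e_j\otimes V_{ij}\psi .
\end{equation}
Its partial inner product with the desired output $(U\otimes I)\Omega$ is $d^{-1}A(\overline U)\psi$. By linearity, the output for the program $\sigma_U$ passes the test for $(U\otimes I)\Omega$ with probability $d^{-2}\Tr(\sigma_UA(\overline U)^*A(\overline U))$. This probability is at least $1-\eps$, so
\begin{equation}\label{fidelity}
\Tr\big(\sigma_UA(\overline U)^*A(\overline U)\big)\geq d^2y^2 .
\end{equation}

Take $x$ as in Proposition \ref{upperG}, and put
\begin{equation}
\phi(s)=\sum_{n\geq0}\frac{x^{2n}s^n}{n!\,n!}=I_0(2x\sqrt s),
\end{equation}
where $I_0$ is the modified Bessel function. The function $\phi$ is positive, increasing and convex on $[0,\infty)$. By \eqref{fidelity}, Jensen's inequality and \eqref{dominate},
\begin{equation}
I_0(2xdy)\leq\Tr\Big(\tau\,\phi\big(A(\overline U)^*A(\overline U)\big)\Big)
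\end{equation}
for every $U$. Complex conjugation preserves Haar measure. Integrating over $U$ and applying Theorem \ref{secondary} term by term, we conclude that
\begin{equation}\label{key}
I_0(2xdy)\leq m\,G_d(x).
\end{equation}

For $z\geq0$ we have
\begin{equation}
e^{-z}I_0(z)=\frac1\pi\int_0^\pi e^{-z(1-\cos\theta)}d\theta\geq\frac1{6\sqrt{1+z}},
\end{equation}
as one sees by keeping only $\theta\leq(1+z)^{-1/2}$. Thus \eqref{key} and Proposition \ref{upperG} give
\begin{equation}
m\geq\frac{e^{d^2\Lambda}}{6\sqrt{1+2xdy}} .
\end{equation}
If $y\leq1/2$, then $1+2xdy\leq d^2$. If $y\geq1/2$, then $1+2xdy\leq2d^2/v\leq2d^2e^{2\Lambda}$. In both cases $m\geq e^{(d^2-1)\Lambda}/(9d)$. This proves the lower bound of Theorem \ref{main}, and the remark.

\subsection{Classical programs}
We choose the list of gates at random and then repair it, as in Rogers's covering argument \cite{rogers}. Errors of first order are cancelled by mixing, as in \cite{campbell,hastings}.

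\begin{proposition}\label{cover}
Let $\eps_1=(1-d^{-2})\eps$. Then
\begin{equation}
\mcl(d,\eps)\leq d^C\big(p(\eps_1)^{-1}+\eps^{-(d^2-1)/2}\big).
\end{equation}
\end{proposition}

\begin{proof}
For Hermitian $H$, write $\ad H$ for the map $X\mapsto i[H,X]$, and define $\mathcal T(H)$ by
\begin{equation}\label{taylor}
\Ad e^{iH}=\id+\ad H+\mathcal T(H).
\end{equation}
Since $\|\ad H\|_\diamond\leq2\|H\|$, Taylor's formula with integral remainder gives $\|\mathcal T(H)\|_\diamond\leq2\|H\|^2$. Set
\begin{equation}
\gamma=\frac1{4d^2},\qquad\delta^2=\frac{\gamma\eps}{16d^3},\qquad k=\frac{800d^6}{\gamma^2},\qquad b=\Big\lceil\frac{4k}{p(\eps_1)}\Big\rceil ,
\end{equation}
so that $\eps_1=\eps-4\gamma\eps$. Say that a list of gates \emph{serves} $U_0\in\U_d$ if some convex combination of its channels is within distance $\eps_1+2\gamma\eps$ of $\Ad U_1$, for some unitary $U_1$ with $\|U_1-U_0\|\leq\delta$. A list which contains $U_0$ serves it.

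\medskip\noindent{\bf Step 1.} \emph{A list of $b$ independent Haar unitaries serves any given $U_0$ with probability at least $1/2$.}

By invariance we may take $U_0=I$. Let $Q$ be a Haar unitary conditioned to lie in $B_{\eps_1}$. Multiply $Q$ by the phase which makes its trace positive, and let $iH_0$ be the principal logarithm of the result. Let $H$ be the traceless part of $H_0$. Then $\Ad Q=\Ad e^{iH}$. The inequality $1-\cos\theta\geq2\theta^2/\pi^2$ on $[-\pi,\pi]$ shows that the Hilbert--Schmidt norm of $H$ satisfies $\|H\|_2^2\leq5d\eps$. In particular $\|\mathcal T(H)\|_\diamond\leq10d\eps$.

The law of $Q$ is invariant under conjugation, so $\E H=0$. For the same reason, the Choi state of $\E\Ad Q$ is
\begin{equation}
f\,\Omega\Omega^*+(1-f)\frac{I-\Omega\Omega^*}{d^2-1},\qquad f=\frac{\E|\Tr Q|^2}{d^2}\geq1-\eps_1 .
\end{equation}
Thus $\E\Ad Q$ is a mixture of the identity, with weight $f$, and one other channel. By \eqref{taylor},
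\begin{equation}\label{mean}
\tfrac12\|\E\mathcal T(H)\|_\diamond=\dist(\E\Ad Q,\id)\leq\eps_1 .
\end{equation}

By Chebyshev's inequality, at least $k$ members of the list lie in $B_{\eps_1}$ with probability at least $3/4$. On this event the first $k$ of them are independent copies of $Q$. Let $\overline H$ and $\overline{\mathcal T}$ be the averages of $H$ and $\mathcal T(H)$ over these copies. On linear maps of $\M_d$, the diamond norm and the Hilbert--Schmidt norm of the unnormalized Choi matrix differ by at most a factor $d$ in either direction. Hence
\begin{equation}
\E\|\overline H\|_2^2\leq\frac{5d\eps}k\leq\frac{\delta^2}8,\qquad
\E\|\overline{\mathcal T}-\E\mathcal T(H)\|_\diamond^2\leq\frac{d^4(10d\eps)^2}k=\frac{(\gamma\eps)^2}8 .
\end{equation}
By Markov's inequality, with overall probability at least $1/2$ the $k$ copies exist, $\|\overline H\|\leq\delta$, and $\|\overline{\mathcal T}-\E\mathcal T(H)\|_\diamond\leq\gamma\eps$. The average of their channels is $\id+\ad\overline H+\overline{\mathcal T}$. By \eqref{taylor} and \eqref{mean}, its distance from $\Ad e^{i\overline H}$ is at most
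\begin{equation}
\eps_1+\tfrac12\gamma\eps+\delta^2\leq\eps_1+2\gamma\eps .
\end{equation}
So we may take $U_1=e^{i\overline H}$.

\medskip\noindent{\bf Step 2.} \emph{A short list serves every point of a net.}

Up to a phase, every unitary equals $e^{iH}$ with $H$ Hermitian, traceless and of norm at most $2\pi$. The map $H\mapsto e^{iH}$ is $1$-Lipschitz for the operator norm. A volume argument in dimension $d^2-1$ therefore gives a set $\mathcal N\subset\U_d$ such that every unitary is, up to a phase, within $\delta$ of $\mathcal N$, and
\begin{equation}
|\mathcal N|\leq(1+4\pi/\delta)^{d^2-1}\leq d^{10d^2}\eps^{-(d^2-1)/2}.
\end{equation}
By Step 1, for any subset of $\mathcal N$ there is a list of length $b$ serving at least half of it. Apply this $r=\lceil10d^2\log_2d\rceil$ times, each time to the points not yet served, and then append the points which remain. We obtain a list $\mathcal C$ which serves all of $\mathcal N$ and has length at most $rb+\eps^{-(d^2-1)/2}$.

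\medskip\noindent{\bf Step 3.} \emph{A further $2d^2+1$ gates correct the remaining error.}

Let $P_1,\dots,P_{d^2}$ be a Hilbert--Schmidt orthonormal basis of the Hermitian matrices. Put $h=\sqrt{\gamma\eps}=4d^{3/2}\delta$, and let $\mathcal D$ consist of $I$ and the gates $e^{\pm ihP_j}$.

Given $U\in\U_d$, adjust its phase and choose $U_0\in\mathcal N$ with $\|U-U_0\|\leq\delta$. Since $\mathcal C$ serves $U_0$, there is a mixture $\mathcal M$ of its channels within distance $\eps_1+2\gamma\eps$ of some $\Ad U_1$, where $\|U-U_1\|\leq2\delta$. Write $U=U_1e^{iK}$ with $K$ Hermitian and $\|K\|\leq4\delta$. If $K=\sum a_jP_j$, then $\sum|a_j|\leq d\|K\|_2\leq h$.

Let $\mathcal M'$ be the channel which applies $e^{i\operatorname{sgn}(a_j)hP_j}$ with probability $|a_j|/h$, and otherwise applies $I$. Its first-order term in \eqref{taylor} is $\ad K$. Therefore
\begin{equation}
\dist(\mathcal M',\Ad e^{iK})\leq h^2+\|K\|^2\leq2\gamma\eps ,
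\end{equation}
and $\dist(\mathcal M\mathcal M',\Ad U)\leq\eps_1+4\gamma\eps=\eps$. The products of a gate in $\mathcal C$ with a gate in $\mathcal D$ thus form an $\eps$-universal list. Its length is at most $(2d^2+1)(rb+\eps^{-(d^2-1)/2})$, as required.
\end{proof}

To finish, we note that
\begin{equation}
\Lambda(\eps)\geq\tfrac12\log(1/\eps),\qquad\eps|\Lambda'(\eps)|\leq1 .
\end{equation}
For $\eps\leq3/4$ these follow from $\eps\leq v\leq4\eps/3$ and $\Lambda'=-1/(2vy)$, and for $\eps\geq3/4$ they are immediate. The first inequality bounds the second term in Proposition \ref{cover} by $e^{(d^2-1)\Lambda(\eps)}$. The second gives
\begin{equation}
(d^2-1)\big(\Lambda(\eps_1)-\Lambda(\eps)\big)\leq(d^2-1)\log\frac{d^2}{d^2-1}\leq1 .
\end{equation}
Applying Proposition \ref{tail} at $\eps_1$ now yields both upper bounds of Theorem \ref{main}. \qed

\section{Asymptotics}

Theorem \ref{main} is uniform in its two parameters, so they may tend to their limits in any order. As $\eps\to0$ we have $\Lambda(\eps)=\frac12\log\frac1\eps+\frac14+O(\eps)$. Consequently
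\begin{equation}
m(d,\eps)=d^{O(1)}\Big(\frac{\sqrt e}\eps\Big)^{(d^2-1)/2}\qquad(0<\eps\leq d^{-2}).
\end{equation}
For fixed $d$ this determines $m(d,\eps)$ up to a constant factor, whereas \cite{yrc} determines the leading term of its logarithm.

For fixed $\eps\in(0,1)$, we obtain
\begin{equation}
\lim_{d\to\infty}\frac{\log m(d,\eps)}{d^2}=\lim_{d\to\infty}\frac{\log\mcl(d,\eps)}{d^2}=\Lambda(\eps).
\end{equation}
This closes the gap in \eqref{KPP}. A program for an arbitrary gate on $\ell$ qubits needs a number of qubits proportional to $4^\ell$, even when the permitted error is $0.99$. We have not determined the correct power of $d$ in Theorem \ref{main}, nor whether the factor $e^{Cd}$ can be made polynomial when $\eps>3/4$.

The two branches of $\Lambda$ agree at $\eps=3/4$, together with their first and second derivatives, while their third derivatives differ. The third-order phase transition of the Gross--Witten--Wadia model therefore appears in the cost of storing a gate. In terms of the fidelity $f=1-\eps$, the cost per matrix entry passes at $f=1/4$ from the linear law
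\begin{equation}
\Lambda=f
\end{equation}
to the logarithmic law
\begin{equation}
\Lambda=\tfrac14-\tfrac12\log\big(2-2\sqrt f\big).
\end{equation}

\end{document}
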